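\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\dd}{\mathbf d}
\newcommand{\qq}{\mathbf q}
\newcommand{\nn}{\mathbf n}
\newcommand{\te}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sv}{\mathbb S}
\newcommand{\MM}{\mathbb M}
\newcommand{\Ab}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

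\title{Partial regularity for non-isothermal nematic liquid crystals\\ and for the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study three-dimensional flows whose viscosity depends on a temperature that is itself driven by dissipative heating. The setting is the model of nematic liquid crystals of Feireisl, Rocca and Schimperna, which contains the incompressible Navier--Stokes--Fourier system. We construct global suitable weak solutions for large data. For every suitable weak solution, we prove that the velocity, the temperature, the director and their spatial gradients are locally H\"older continuous in the interior outside a closed set of zero \emph{one-dimensional} parabolic Hausdorff measure. This is the full Caffarelli--Kohn--Nirenberg bound. The variation of the coefficients need not be small. The only hypothesis added to those of the existence theory is that the viscosity has a limit at infinite temperature. Our regularity criteria impose no condition on the temperature.
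\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a viscous liquid, while its elongated molecules keep a common local orientation. Its material coefficients are sensitive to the temperature. The flow in turn changes the temperature, because the work of the viscous stress is converted into heat. A region of intense shear therefore alters its own viscosity. We ask whether this feedback can produce larger singular sets than those allowed by the isothermal theory.

The continuum description of nematics goes back to Ericksen \cite{Er} and Leslie \cite{Le}. Lin and Liu \cite{LL1} analyzed a simplified isothermal system in which the length of the director is penalized. Feireisl, Rocca and Schimperna \cite{FRS} added the temperature, with temperature-dependent viscous and elastic coefficients, and established a large-data existence theory. They followed the approach of Feireisl and M\'alek \cite{FM} to the Navier--Stokes--Fourier system (see also \cite{BFM}), in which the total energy is conserved and the heat equation is weakened to an inequality. Related non-isothermal models are treated in \cite{FFRS,LX,DLW}. Equality in the entropy balance has been obtained in situations where the velocity is an admissible test function \cite{ABK,BKW}, which excludes Newtonian fluids in three dimensions.

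For constant viscosity, Caffarelli, Kohn and Nirenberg \cite{CKN}, improving on Scheffer \cite{Sch}, showed that the singular set of a suitable weak solution has zero one-dimensional parabolic Hausdorff measure. Other proofs were given in \cite{Lin,LS}, and Lin and Liu \cite{LL2} extended the theorem to their isothermal model. The closest non-isothermal work we know of is that of Consiglieri \cite{Co} on partial regularity of the velocity in the Navier--Stokes--Fourier system with a linear heat flux. To our knowledge, the bound of \cite{CKN} has not been obtained when the viscosity depends on a temperature driven by dissipative heating, even in the absence of a director.

Our aim is to prove this bound for the full system of \cite{FRS}. We assume, in addition to the hypotheses of that paper, only that the viscosity has a limit at infinite temperature, as every bounded monotone law does. We also show that the temperature and the director cannot become singular at an interior point near which the velocity is bounded, or merely belongs to $L^5$.

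The difficulty is a mismatch of scales. The theory of \cite{CKN} starts from the smallness of $r^{-1}\int_{Q_r}|\nabla\uu|^2$ on a parabolic cylinder $Q_r$. The heat released in $Q_r$, however, raises the temperature by about $r^{-3}\int_{Q_r}|\nabla\uu|^2$, which may still be huge. At such a scale the viscosity is no better than a bounded measurable function, and no useful regularity theory for the Stokes system is available. Requiring the second quantity to be small would only exclude a set of parabolic dimension three.

Two observations overcome this. First, \emph{a fluid that dissipates strongly does not stay cold}: up to a contribution of the director, the dissipation in the region of bounded temperature is of order $r^3$, far below the critical size $r$. In the hot region the viscosity is almost constant. Together, these facts make the convective terms subcritical. Second, a bounded function of the temperature is then a supersolution of a parabolic equation, up to harmless errors. It follows that \emph{the viscosity can oscillate appreciably only on a bounded number of scales} around any point, and this suffices for H\"older continuity. The director adds a further obstacle, since the elastic work has no sign and may cool the fluid. We control it by a cut-off depending on $\nabla\dd$.

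The decay scheme of Section \ref{s:decay} is modelled on \cite{Lin,LS}, and the covering argument of Section \ref{s:sing} is that of \cite{CKN}. Testing with a fundamental solution in order to sum over scales is borrowed from the theory of systems with quadratic growth \cite{HW,St}.

The paper is organized as follows. Section \ref{s:model} recalls the model, and Section \ref{s:main} contains the weak formulation and the results. Local a priori bounds are derived in Section \ref{s:apriori}. They are used in Section \ref{s:decay} to obtain subcritical decay, from which continuity is deduced in Section \ref{s:cont}. The singular set is estimated in Section \ref{s:sing}. Suitable weak solutions are constructed in Section \ref{s:approx}.

\section{Mathematical model}\label{s:model}

The unknowns are the velocity $\uu$, the pressure $p$, the absolute temperature $\te$ and the director $\dd\in\RR^3$. With $D_t=\partial_t+\uu\cdot\nabla$, the system of \cite{FRS} is
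\begin{align}
&\Div\uu=0,\qquad \partial_t\uu+\Div(\uu\otimes\uu)=\Div\TT,\label{mom}\\
&D_t\te+\Div\qq=g:=(\Sv-\lambda(\te)\MM):\nabla\uu,\label{heat}\\
&D_t\dd=\tau:=\Delta\dd-\partial W(\dd).\label{dir}
\end{align}
The stress and the heat flux are given by
\begin{gather*}
\TT=\Sv-\lambda(\te)\MM-p\,\mathbb I,\qquad \Sv=\mu(\te)\DD\uu,\qquad \DD\uu=\nabla\uu+\nabla^t\uu,\\
\MM_{jk}=\partial_j\dd\cdot\partial_k\dd,\qquad
\qq=-\Ab\nabla\te,\qquad \Ab=\kappa(\te)\mathbb I+\kappa_a(\te)\,\dd\otimes\dd .
\end{gather*}
Here $\kappa_a$ stands for $\kappa_{\parallel}-\kappa_\perp$. For $W\equiv0$ and $\dd\equiv0$ we recover the incompressible Navier--Stokes--Fourier system.

\subsection{Boundary conditions}

Our regularity results are local. For the existence theorem, the fluid fills a bounded domain $\Omega\subset\RR^3$ and, as in \cite{FRS},
\begin{equation}\label{bc}
\uu\cdot\nn=0,\qquad (\TT\nn)\times\nn=0,\qquad \qq\cdot\nn=0,\qquad \partial_{\nn}\dd=0\qquad\text{on }\partial\Omega .
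\end{equation}

\subsection{Energy, entropy}

Regular solutions satisfy the total energy balance
\begin{equation}\label{tot}
\partial_t\big(\tfrac12|\uu|^2+\te\big)+\Div\big((\tfrac12|\uu|^2+\te)\uu+\qq-\TT\uu\big)=0 .
\end{equation}
Multiplying \eqref{heat} by $H'(\te)$ gives, with the sign of equality,
\begin{equation}\label{ren}
\partial_tH(\te)+\Div\big(H(\te)\uu+H'(\te)\qq\big)\ \ge\ -H''(\te)\,\Ab\nabla\te\cdot\nabla\te+H'(\te)g .
\end{equation}
Let $\Lambda'=1/\lambda$. The choice $H=\Lambda$, combined with \eqref{dir}, \eqref{bc} and \eqref{tot}, yields for any constant $k$
\begin{multline}\label{diss}
\frac{d}{dt}\int_\Omega\Big(k\big(\tfrac12|\uu|^2+\te\big)-\Lambda(\te)+\tfrac12|\nabla\dd|^2+W(\dd)\Big)\\
+\int_\Omega\Big(|\tau|^2+\frac{\Sv:\nabla\uu}{\lambda(\te)}+\frac{\lambda'(\te)}{\lambda(\te)^2}\Ab\nabla\te\cdot\nabla\te\Big)=0 .
\end{multline}

\section{Main results}\label{s:main}

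For $z=(t,x)$ let $Q_r(z)=(t-r^2,t)\times B_r(x)$. When the vertex $z$ is understood, $(f)_r$ denotes the mean of $f$ over $Q_r$, and $[f]_r(t)$ its mean over $B_r$ at time $t$. We use the normalized norms
\[
\|f\|_{q,r}=\Big(\frac1{|Q_r|}\int_{Q_r}|f|^q\Big)^{1/q}.
\]
The one-dimensional Hausdorff measure for the metric $|x-x'|+|t-t'|^{1/2}$ is denoted by $\mathcal P^1$. H\"older continuity always refers to space and time jointly.

\subsection{Weak formulation}

\begin{definition}\label{def}
Let $\OO\subset\RR\times\RR^3$ be open. A quadruple $(\uu,p,\dd,\te)$ with $\te\ge0$ is a \emph{suitable weak solution} in $\OO$ if:
\begin{itemize}
\item[(i)] on every cylinder compactly contained in $\OO$,
\[
\uu\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x,\quad \dd\in L^\infty\cap L^\infty_tW^{1,2}_x\cap L^2_tW^{2,2}_x,\quad p,\te\in L^{3/2},\quad\nabla\te\in L^1;
\]
\item[(ii)] \eqref{mom}, \eqref{dir} and \eqref{tot} hold in $\mathcal D'(\OO)$;
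\item[(iii)] for every non-decreasing concave $H\in C^2([0,\infty))$, the function $H''(\te)|\nabla\te|^2$ is locally integrable and \eqref{ren} holds in $\mathcal D'(\OO)$.
\end{itemize}
A point is \emph{regular} if $\uu$, $\te$ and $\nabla\dd$ are H\"older continuous in a neighborhood of it. The other points form the \emph{singular set} $\Sigma$, which is closed in $\OO$.
\end{definition}

By interpolation, $\uu\in L^{10/3}_\loc$ and $\nabla\dd\in L^4_\loc$, so $g\in L^1_\loc$. The case $H(\te)=\te$ of \eqref{ren} is the heat inequality required in \cite{FRS}. Subtracting it from \eqref{tot} gives the local energy inequality
\begin{equation}\label{lei}
\partial_t\tfrac12|\uu|^2+\Div\big(\tfrac12|\uu|^2\uu-\TT\uu\big)+g\le0 .
\end{equation}

A weak solution of the \emph{initial-boundary value problem} is understood as in \cite{FRS}. Thus $\uu$ is solenoidal and tangent to $\partial\Omega$. The momentum equation is tested with fields in $C_c^1([0,T)\times\overline\Omega)$ tangent to $\partial\Omega$, and \eqref{tot} with all functions in $C_c^\infty([0,T)\times\overline\Omega)$, the initial data being included in both identities. Equation \eqref{dir} holds almost everywhere with its initial and boundary conditions, and the heat inequality holds in the interior.

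\subsection{Main theorems}

We keep the hypotheses of \cite{FRS}: $W\in C^2(\RR^3)$, the functions $\mu,\kappa,\kappa_a,\lambda$ belong to $C^1([0,\infty))$, and
\begin{align}
&W\ge0,\qquad \partial W(\dd)\cdot\dd\ge0\quad\text{for }|\dd|\ge D_0,\label{h1}\\
&0<\underline\mu\le\mu\le\overline\mu,\qquad 0<\underline\kappa\le\kappa,\,\kappa_a\le\overline\kappa,\label{h2}\\
&\lambda(0)=0,\qquad\lambda'(0)>0,\qquad\lambda'\ge0,\qquad \lambda_\infty:=\sup\lambda<\infty .\label{h3}
\end{align}
For the regularity theory we add that
\begin{equation}\label{h4}
\mu_\infty:=\lim_{\te\to\infty}\mu(\te)\quad\text{exists}.
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{h1}--\eqref{h4}. The singular set of any suitable weak solution satisfies
\[
\mathcal P^1(\Sigma)=0 .
\]
In $\OO\setminus\Sigma$ the functions $\nabla\uu$, $\nabla\te$ and $\nabla^2\dd$ are locally H\"older continuous, and \eqref{heat} and \eqref{lei} hold as equalities in the sense of distributions.
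\end{theorem}

In particular, any heat production not accounted for by $g$ is carried by a $\mathcal P^1$-null set, and the singular times have zero $\frac12$-dimensional Hausdorff measure. The theorem rests on the following criteria, none of which involves the temperature. Set
\[
E(z,r)=r\|\uu\|_{3,r}+r\|\nabla\dd\|_{3,r}+r^2\|p-[p]_r\|_{3/2,r}.
\]

\begin{theorem}\label{t:crit}
Assume \eqref{h1}--\eqref{h4}, and consider a suitable weak solution with $|\dd|\le\overline d$ in $\OO$. There are $\eps_0,\eps_1,r_0>0$, depending only on $\overline d$ and on the constitutive functions, with the following properties.
\begin{itemize}
\item[(a)] If $Q_r(z)\Subset\OO$, $r\le r_0$ and $E(z,r)<\eps_0$, then $z$ and all points of $Q_{r/2}(z)$ are regular.
\item[(b)] If $\limsup_{r\to0}r^{-1}\int_{Q_r(z)}(|\nabla\uu|^2+|\nabla\dd|^4)<\eps_1$, then $z$ is regular.
\item[(c)] If $\uu\in L^5$ in a neighborhood of $z$, then $z$ is regular.
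\end{itemize}
\end{theorem}

Suitable weak solutions exist for all the data considered in \cite{FRS}.

\begin{theorem}\label{t:ex}
Assume \eqref{h1}--\eqref{h3}. Let $\Omega$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$, and let $T>0$. Let $\uu_0\in L^2(\Omega)$ be solenoidal and tangent to $\partial\Omega$, let $\dd_0\in L^\infty\cap W^{1,2}(\Omega)$, and let $\te_0\in L^1(\Omega)$ have a positive essential infimum. Then the initial-boundary value problem has a weak solution that is suitable in $(0,T)\times\Omega$.
\end{theorem}

We make no claim about regularity at $\partial\Omega$, and we do not know whether \eqref{h4} can be removed from Theorem \ref{t:main}.

\section{A priori bounds}\label{s:apriori}

In Sections \ref{s:apriori}--\ref{s:sing} we fix a suitable weak solution with $|\dd|\le\overline d$. Unless otherwise stated, $c$ denotes constants depending only on $\overline d$ and on the constitutive functions. A \emph{cut-off for $Q_a$ in $Q_b$} is a smooth $\varphi$ with $0\le\varphi\le1$ that equals $1$ on $Q_a$ and vanishes near the bottom and the side of $Q_b$. Testing with such a function means integrating up to almost any final time.

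For $Q_r(z)\Subset\OO$ and $r\le1$, the \emph{rescaled solution} on $Q_1=Q_1(0)$ consists of the functions $r\uu$, $r^2p$, $\dd$, $\te$ evaluated at $z+(r^2t,rx)$. Relations \eqref{mom} and \eqref{lei} are invariant, and $E(z,r)$ becomes $E(0,1)$. In \eqref{dir} we get $\tau=\Delta\dd-r^2\partial W(\dd)$, and \eqref{ren} becomes
\begin{equation}\label{rens}
r^2\big(D_tH+\Div(H'\qq)+H''\Ab\nabla\te\cdot\nabla\te\big)\ge H'g .
\end{equation}
In this section we work with the rescaled solution. The identities and inequalities of Section \ref{ss:rules} hold for the original one with $r=1$.

\subsection{Product and chain rules}\label{ss:rules}

\begin{lemma}\label{l:prod}
Let $G$ and $\Psi\ge0$ be locally bounded, with gradients in $L^2_\loc$. Suppose that $\partial_tG\ge\Div F_0+f_0$ and $\partial_t\Psi=\Div F+f$, where $F_0,F\in L^2_\loc$ and $f_0,f\in L^1_\loc$. Then
\[
\partial_t(G\Psi)\ge\Div(\Psi F_0+GF)-F_0\cdot\nabla\Psi-F\cdot\nabla G+\Psi f_0+Gf .
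\]
The same is true with $D_t$ in place of $\partial_t$ throughout.
\end{lemma}

\begin{proof}
Mollify both relations in space and time and use the classical product rule. The mollifications of $G$ and $\Psi$ converge boundedly almost everywhere, and all other factors converge in $L^2_\loc$ or $L^1_\loc$. For the last assertion, include $\uu\cdot\nabla G$ and $\uu\cdot\nabla\Psi$, which are in $L^1_\loc$, in $f_0$ and $f$.
\end{proof}

By \eqref{dir}, the matrix $\xi_{ik}=\partial_kd_i$ satisfies $\partial_t\xi_{ik}=\partial_k\tau_i-\uu\cdot\nabla\xi_{ik}-\partial_ku_j\,\xi_{ij}$, and the last two terms are locally integrable. Mollification again gives, for $\psi\in C_c^2(\RR^{3\times3})$ and $\psi_{ik}=\partial\psi/\partial\xi_{ik}$,
\begin{equation}\label{chain}
D_t\psi(\xi)=\partial_k\big(\psi_{ik}(\xi)\tau_i\big)-\tau_i\,\partial_k\big(\psi_{ik}(\xi)\big)-\psi_{ik}(\xi)\,\partial_ku_j\,\xi_{ij}.
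\end{equation}
Fix a smooth non-increasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Taking $\psi=\frac12|\xi|^2\chi(|\xi|^2/L^2)$ and letting $L\to\infty$, we obtain by dominated convergence
\begin{equation}\label{den}
\partial_t\tfrac12|\nabla\dd|^2+\Div\big(\tfrac12|\nabla\dd|^2\uu-(\nabla\dd)^t\tau\big)+\tau\cdot\Delta\dd+\MM:\nabla\uu=0 .
\end{equation}

Next, for $L>0$ set
\[
\Psi=\chi\big(|\nabla\dd|^2/L^2\big)^2,\qquad e=|\nabla\uu|^2+|\nabla^2\dd|^2+|\tau|^2+|\nabla\dd|^4 .
\]
Formula \eqref{chain} shows that $D_t\Psi=\Div F+f$, where $F$ is a scalar multiple of $(\nabla\dd)^t\tau$ and
\begin{equation}\label{Psi}
|F|+|\nabla\Psi|\le cL^{-1}\Psi^{1/2}e^{1/2},\qquad |f|\le cL^{-2}e .
\end{equation}
Let $H$ be as in Definition \ref{def}, bounded, and such that $\nabla H(\te)\in L^2_\loc$. Lemma \ref{l:prod} and \eqref{rens} give
\begin{multline}\label{key}
r^2\Big(D_t(H\Psi)+\Div(\Psi H'\qq-HF)-H'\qq\cdot\nabla\Psi+F\cdot\nabla H-Hf\Big)\\
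\ge\Psi\big(-r^2H''\Ab\nabla\te\cdot\nabla\te+H'g\big).
\end{multline}
The principal example is $H(\te)=G:=-1/(1+\te)\in[-1,0)$. For this choice,
\begin{equation}\label{G}
H'\qq=-\Ab\nabla G,\qquad -H''\Ab\nabla\te\cdot\nabla\te\ge2\underline\kappa|\nabla G|^2,\qquad
H'g\ge\tfrac14\underline\mu\,G^2|\DD\uu|^2-c|\nabla\dd|^4 .
\end{equation}
In particular $\nabla G\in L^2_\loc$, and hence $\nabla H(\te)\in L^2_\loc$ whenever $H'$ has compact support.

\subsection{The local dissipation}

Put
\begin{equation}\label{eps}
\eps=\mathcal E(z,r):=E(z,r)+r^{19/20}.
\end{equation}

\begin{lemma}\label{l:cacc}
If $\eps\le1$, the rescaled solution satisfies
\[
\esssup_{-9/16<t<0}\int_{B_{3/4}}\big(|\uu|^2+|\nabla\dd|^2\big)+\int_{Q_{3/4}}e\le c\eps^2,\qquad
\|\uu\|_{10/3,3/4}+\|\nabla\dd\|_{10/3,3/4}\le c\eps .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a cut-off for $Q_{3/4}$ in $Q_1$. Integration by parts gives, at almost every time,
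\begin{equation}\label{korn}
\begin{aligned}
\int\varphi^2|\nabla\uu|^2&\le c\int\big(\varphi^2|\DD\uu|^2+|\nabla\varphi|^2|\uu|^2\big),\\
\int\varphi^2\big(|\nabla^2\dd|^2+|\nabla\dd|^4\big)&\le c\int\big(\varphi^2|\Delta\dd|^2+|\nabla\varphi|^2|\nabla\dd|^2\big).
\end{aligned}
\end{equation}
For the quartic term one writes $\int\varphi^2|\nabla\dd|^4=-\int\dd\cdot\Div(\varphi^2|\nabla\dd|^2\nabla\dd)$ and uses $|\dd|\le\overline d$.

Let $0<\eta<\lambda_\infty$. The function $b(s)=(\lambda_\infty/(s+\eta)-1)_+$ on $[0,\lambda_\infty]$ is non-increasing, vanishes near $\lambda_\infty$, and satisfies $((1+b)s-\lambda_\infty)^2\le\eta\lambda_\infty(1+b)$. Smoothing $b$ and composing with $\lambda$, we find a non-increasing, compactly supported $h\in C^1([0,\infty))$ with $h\ge0$ and
\begin{equation}\label{h}
\big((1+h)\lambda-\lambda_\infty\big)^2\le2\eta\lambda_\infty(1+h).
\end{equation}
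Let $H(\te)=\int_0^\te h$, a bounded concave function. Add \eqref{lei} to $\lambda_\infty$ times \eqref{den} and subtract \eqref{rens}. Discarding the term with $H''$, which has a favorable sign, we get
\begin{multline}\label{comb}
\partial_t\mathcal A+\Div\big(\mathcal A\uu-\TT\uu-\lambda_\infty(\nabla\dd)^t\tau-r^2h\qq\big)+(1+h)\Sv:\nabla\uu+\lambda_\infty\tau\cdot\Delta\dd\\
\le\big((1+h)\lambda-\lambda_\infty\big)\MM:\nabla\uu,
\end{multline}
where $\mathcal A=\frac12|\uu|^2+\frac12\lambda_\infty|\nabla\dd|^2-r^2H(\te)$. By \eqref{h}, the right-hand side is at most
\[
\tfrac14\underline\mu(1+h)|\DD\uu|^2+\frac{\eta\lambda_\infty}{2\underline\mu}|\nabla\dd|^4 .
\]
Moreover, $\Sv:\nabla\uu\ge\frac12\underline\mu|\DD\uu|^2$ and $\tau\cdot\Delta\dd\ge\frac12|\Delta\dd|^2-cr^4$. We test \eqref{comb} with $\varphi^2$, and fix $\eta$ so small that the quartic term is absorbed by means of \eqref{korn}.

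It remains to bound the terms containing $H$ or derivatives of $\varphi$. We may replace $p$ by $p-[p]_1$. The fluxes $\Sv\uu$ and $(\nabla\dd)^t\tau$ are handled by Young's inequality and absorption. For the heat flux, write
\[
-h\qq=\nabla k_0(\te)+\dd\,\big(\dd\cdot\nabla k_1(\te)\big),\qquad k_0'=h\kappa,\quad k_1'=h\kappa_a,
\]
with $k_0,k_1$ bounded. One more integration by parts bounds its contribution by $cr^2\int_{Q_1}(1+|\nabla\dd|)$. All that is left is at most
\[
c\int_{Q_1}\Big(|\uu|^2+|\nabla\dd|^2+|\uu|\big(|\uu|^2+|\nabla\dd|^2+|p-[p]_1|\big)+r^2(1+|\uu|+|\nabla\dd|)\Big)\le c\eps^2 .
\]
Together with \eqref{korn}, this proves the first bound. The second follows by interpolation.
\end{proof}

\subsection{The dissipation in the cold region}

The next lemma shows that the viscous stress is close to that of a fluid of constant viscosity, although nothing is assumed about the size of $\te$.

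\begin{lemma}\label{l:cold}
There is a non-decreasing function $\omega$ with $\omega(0+)=0$, depending only on $\overline d$ and on the constitutive functions, such that for $\eps\le1$
\[
\|(\mu(\te)-\mu_\infty)\DD\uu\|_{3/2,1/2}\le\omega(\eps)\,\eps .
\]
\end{lemma}

\begin{proof}
Use \eqref{key} with $H=G$ and $L=\eps^{1/2}$, and test with $\varphi^2$, where $\varphi$ is a cut-off for $Q_{1/2}$ in $Q_{3/4}$. By \eqref{Psi}, \eqref{G} and $|G|\le1$,
\begin{multline*}
\int\varphi^2\Psi\big(r^2|\nabla G|^2+G^2|\DD\uu|^2\big)\le c\int\varphi^2\Psi|\nabla\dd|^4\\
+cr^2\int_{Q_{3/4}}\Big(1+|\uu|+\frac{e}{L^2}+\varphi\Psi^{1/2}|\nabla G|\Big(1+\frac{e^{1/2}}L\Big)\Big).
\end{multline*}
We absorb the term with $\nabla G$ and note that $\Psi|\nabla\dd|^4\le2L^2|\nabla\dd|^2$. Lemma \ref{l:cacc} then gives
\[
\int_{Q_{1/2}}\Psi G^2|\DD\uu|^2\le cL^2\eps^2+cr^2(1+\eps^2/L^2)\le c(\eps^3+r^2).
\]
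Outside the set $\{|\nabla\dd|>L\}$ we have $\Psi=1$. The part of this set inside $Q_{1/2}$ has measure at most $c\eps^2/L^2=c\eps$, so the integral of $|\DD\uu|$ over it is at most $c\eps^{3/2}$. Since $r\le\eps^{20/19}$,
\[
\int_{Q_{1/2}}|G|\,|\DD\uu|\le c(\eps^{3/2}+r)\le c\eps^{20/19}.
\]
By \eqref{h4}, for each $\sigma>0$ there is $c_\sigma$ with $|\mu(\te)-\mu_\infty|\le\sigma+c_\sigma|G|$. Therefore
\[
\|(\mu(\te)-\mu_\infty)\DD\uu\|_{1,1/2}\le c\,(\sigma+c_\sigma\eps^{1/19})\,\eps .
\]
Interpolation with the $L^2$ bound of Lemma \ref{l:cacc} proves the claim, with $\omega(\eps)=c\inf_{\sigma>0}(\sigma+c_\sigma\eps^{1/19})^{1/3}$.
\end{proof}

\section{Subcritical decay}\label{s:decay}

The following linear estimate will be used twice.

\begin{lemma}\label{l:lin}
Let $a=a(t)$ be measurable with $\underline\mu\le a\le\overline\mu$, and let
\[
\partial_t\vv-a\Delta\vv+\nabla\pi=\Div\FF,\qquad\Div\vv=0\qquad\text{in }Q_{1/2}.
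\]
Assume that $\|\vv\|_{10/3,1/2}+\|\pi-[\pi]_{1/2}\|_{3/2,1/2}\le N$ and $\|\FF\|_{3/2,1/2}\le\beta N$, with $\beta\le1$. Then, for $0<\rho\le1/4$,
\begin{align*}
\|\vv\|_{3,\rho}&\le cN\big(1+\rho^{-3}\beta^{1/11}\big),\\
\|\vv-(\vv)_\rho\|_{3,\rho}+\rho\|\pi-[\pi]_\rho\|_{3/2,\rho}&\le cN\big(\rho^{2/3}+\rho^{-3}\beta^{1/11}\big).
\end{align*}
The same holds, with $\pi=0$ and no constraint on $\Div\vv$, for $\partial_t\vv-\Delta\vv=\Div\FF$.
\end{lemma}

\begin{proof}
Extend $\FF$ by zero. Let $\pi_1=\Delta^{-1}\Div\Div\FF$, and let $\vv_1$ solve $\partial_t\vv_1-a\Delta\vv_1=\Div\FF-\nabla\pi_1$ in the whole space, with $\vv_1=0$ at $t=-1/4$. Then $\Div\vv_1=0$. A bi-Lipschitz change of time reduces the operator to the heat operator, and the gradient of the heat kernel has $L^1_x$ norm $ct^{-1/2}$. Together with the Calder\'on--Zygmund inequality, this gives
\[
\|\vv_1\|_{3/2,1/2}+\|\pi_1\|_{3/2,1/2}\le c\beta N .
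\]

Set $\vv_2=\vv-\vv_1$ and $\pi_2=\pi-[\pi]_{1/2}-\pi_1$. The function $\pi_2$ is harmonic in $x$, so each of its spatial derivatives is bounded by $cN$ in $L^{3/2}_tL^\infty_x(Q_{3/8})$. Interior estimates for $\partial_t\vv_2-a\Delta\vv_2=-\nabla\pi_2$ give $|\vv_2|+|\nabla\vv_2|+|\nabla^2\vv_2|\le cN$ in $Q_{1/4}$. The equation then bounds $\partial_t\vv_2$ by $cN$ in $L^{3/2}_tL^\infty_x(Q_{1/4})$. Hence
\[
\osc_{Q_\rho}\vv_2+\rho\|\pi_2-[\pi_2]_\rho\|_{3/2,\rho}\le cN\rho^{2/3}.
\]
Finally, $\|\vv_1\|_{10/3,1/4}\le cN$ because $\vv_1=\vv-\vv_2$. Interpolation gives $\|\vv_1\|_{3,1/4}\le cN\beta^{1/11}$, and the estimates follow by adding the two parts. For the heat equation, take $\pi_1=\pi_2=0$.
\end{proof}

\begin{proposition}\label{p:morrey}
There are $\eps_0,r_0>0$ such that, if $Q_R(z_0)\Subset\OO$, $R\le r_0$ and $E(z_0,R)<\eps_0$, then for some constant $C$
\begin{equation}\label{morrey}
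\|\uu\|_{3,r}+\|\nabla\dd\|_{3,r}\le Cr^{-1/10}
\end{equation}
on all cylinders $Q_r(z)\subset Q_{R/2}(z_0)$.
\end{proposition}

\begin{proof}
Suppose that $\eps=\mathcal E(z,r)\le1$. The rescaled solution satisfies
\begin{align*}
\partial_t\uu-\mu_\infty\Delta\uu+\nabla p&=\Div\big((\mu(\te)-\mu_\infty)\DD\uu-\lambda(\te)\MM-\uu\otimes\uu\big),\\
\partial_t\nabla\dd-\Delta\nabla\dd&=-\nabla\big(\uu\cdot\nabla\dd+r^2\partial W(\dd)\big).
\end{align*}
By Lemmas \ref{l:cacc} and \ref{l:cold}, for small $\eps$ Lemma \ref{l:lin} applies to both equations, with $N=c\eps$ and $\beta=c(\omega(\eps)+\eps)$. Thus, for $\rho\le1/4$,
\[
\mathcal E(z,\rho r)\le c\Big(\rho^{19/20}+\rho^{-2}(\omega(\eps)+\eps)^{1/11}\Big)\mathcal E(z,r).
\]
Choosing first $\rho$ and then $\eps_*>0$ small, we get
\[
\mathcal E(z,\rho r)\le\rho^{9/10}\mathcal E(z,r)\qquad\text{whenever }\mathcal E(z,r)\le\eps_* .
\]
For $z$ in the closure of $Q_{R/2}(z_0)$ we have $\mathcal E(z,R/2)\le c\eps_0+r_0^{19/20}$, which is at most $\eps_*$ if $\eps_0$ and $r_0$ are small. Iteration gives $\mathcal E(z,r)\le c(r/R)^{9/10}$ for $r\le R/2$, and \eqref{morrey} follows.
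\end{proof}

\section{Continuity of the state variables}\label{s:cont}

\begin{proposition}\label{p:cont}
Let \eqref{morrey} hold on all cylinders contained in an open set $\mathcal V\subset\OO$. Then $\uu$, $\te$, $\nabla\dd$, $\nabla\uu$, $\nabla\te$ and $\nabla^2\dd$ are locally H\"older continuous in $\mathcal V$, and \eqref{heat} and \eqref{lei} hold there as equalities.
\end{proposition}

The proof occupies this section. We return to the original variables. The vertex $z=(t_0,x_0)$ ranges over a compact subset of $\mathcal V$, and $r\le R$, where $R\le1$ is small compared with the distance of that subset from $\partial\mathcal V$. Constants $C$ may depend on the solution and on the compact set, but not on $z$ or $r$.

We use Campanato's criterion: if $\|f-(f)_r\|_{1,r}\le Cr^\alpha$ for all such $z,r$ and some $\alpha>0$, then $f$ is locally H\"older continuous. By the usual iteration, this bound follows from an inequality
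\begin{equation}\label{camp}
\|f-(f)_{\rho r}\|_{q,\rho r}\le C\rho^{\alpha_1}\|f-(f)_r\|_{q,r}+C_\rho r^{\alpha_2}
\end{equation}
valid for all small $\rho$, with $\alpha_1,\alpha_2>0$ and $q\ge1$.

\subsection{The director}

By \eqref{morrey}, $\|\uu\cdot\nabla\dd+\partial W(\dd)\|_{3/2,r}\le Cr^{-1/5}$. As in the proof of Lemma \ref{l:lin}, on $Q_r$ the function $\nabla\dd$ is the sum of a caloric function and of a function whose norm $\|\cdot\|_{3/2,r}$ is at most $Cr^{4/5}$. This gives \eqref{camp} for $f=\nabla\dd$, with $q=3/2$, $\alpha_1=1$ and $\alpha_2=4/5$. So $\nabla\dd$ is locally H\"older continuous, and in particular locally bounded.

\subsection{The oscillation of the viscosity}

\begin{lemma}\label{l:scales}
Let $0<\rho\le1/4$, $r_k=\rho^kR$ and $\beta>0$. For all $k\ge0$ except at most $C(\beta)$ values, there is a measurable function $a_k(t)\in[\underline\mu,\overline\mu]$ with
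\[
\|\mu(\te)-a_k\|_{6,r_k}\le\beta .
\]
The exceptional values may depend on $z$, but the bound $C(\beta)$ does not.
\end{lemma}

\begin{proof}
Since $\nabla\dd$ is locally bounded, \eqref{ren}, \eqref{G} and Young's inequality give
\begin{equation}\label{super}
\partial_tG-\Div(\Ab\nabla G)\ge\underline\kappa|\nabla G|^2-C(1+|\uu|^2).
\end{equation}
We regard $\Ab$ as a bounded, measurable, symmetric and uniformly elliptic matrix, extended by $\mathbb I$ outside $Q_{3R}(z)$. By Aronson's theorem \cite{Ar}, the equation $\partial_t\Gamma+\Div(\Ab\nabla\Gamma)=0$ has a fundamental solution $\Gamma$ on $\{t<t_0\}$ with pole $z$, and, with $s=t_0-t$,
\begin{equation}\label{aron}
c^{-1}s^{-3/2}\exp\big(-c|x-x_0|^2/s\big)\le\Gamma\le c\,s^{-3/2}\exp\big(-|x-x_0|^2/(cs)\big).
\end{equation}
The upper bound and the local energy estimate for $\Gamma$ control $\Gamma$ in $L^\infty$ and $\nabla\Gamma$ in $L^2$ on $Q_{2R}\setminus Q_R$. Also $\Gamma\le c(|x-x_0|+\sqrt s)^{-3}$, so \eqref{morrey} yields
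\[
\int_{Q_{2R}}\Gamma(1+|\uu|^2)\le C\sum_{j\ge0}(2^{-j}R)^{2-1/5}\le C .
\]
Apply Lemma \ref{l:prod} to \eqref{super} with $\Psi=\Gamma$. The terms $\Ab\nabla G\cdot\nabla\Gamma$ cancel, and we obtain
\[
\partial_t(G\Gamma)-\Div(\Gamma\Ab\nabla G-G\Ab\nabla\Gamma)\ge\Gamma\big(\underline\kappa|\nabla G|^2-C(1+|\uu|^2)\big)\qquad(t<t_0).
\]
Test this with a cut-off for $Q_R$ in $Q_{2R}$, and let the final time increase to $t_0$. Since $|G|\le1$, $\int\Gamma\,dx\le c$ and $\nabla G\in L^2_\loc$, the result is
\begin{equation}\label{carl}
\int_{Q_R}\Gamma|\nabla G|^2\le C .
\end{equation}

For $0<\sigma<1$ let $Q^\sigma_k=(t_0-r_k^2,\,t_0-\sigma r_k^2)\times B_{r_k}(x_0)$. The overlap of these sets is bounded in terms of $\sigma$, and $\Gamma\ge c_\sigma^{-1}r_k^{-3}$ on $Q_k^\sigma$ by \eqref{aron}. Hence the numbers $\gamma_k=r_k^{-3}\int_{Q^\sigma_k}|\nabla G|^2$ satisfy $\sum_k\gamma_k\le C_\sigma$. By Poincar\'e's inequality and $|G|\le1$,
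\[
\|G-[G]_{r_k}\|_{2,r_k}^2\le c(\sigma+\gamma_k).
\]
The right-hand side is at most $2c\sigma$ for all but $C_\sigma/\sigma$ values of $k$. By \eqref{h4}, $\mu(\te)=m(G)$ with $m$ continuous on the compact interval $[-1,0]$. Taking $a_k=m([G]_{r_k})$ and $\sigma$ small in terms of $\beta$, we conclude by the uniform continuity of $m$.
\end{proof}

\subsection{The velocity}

Define
\[
U(r)=\|\uu-(\uu)_r\|_{3,r}+r\|p-[p]_r\|_{3/2,r}+r^{1/4}.
\]
On $Q_1$ consider $\vv=\uu-(\uu)_r$ and $\pi=r(p-[p]_r)$. Here $\uu,p,\te$ and $\MM$ are evaluated at $z+(r^2t,rx)$, with no change of amplitude. Then
\begin{equation}\label{v}
\partial_t\vv+\nabla\pi=\Div\big(\mu(\te)\DD\vv-r\,\uu\otimes\uu-r\lambda(\te)\MM\big).
\end{equation}
Subtracting from \eqref{lei} the momentum equation multiplied by the constant vector $(\uu)_r$, we also get
\[
\partial_t\tfrac12|\vv|^2+\Div\big(\tfrac r2|\vv|^2\uu+\pi\vv-(\mu\DD\vv-r\lambda\MM)\vv\big)+(\mu\DD\vv-r\lambda\MM):\nabla\vv\le0 .
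\]
We have $r\|\uu\|_{L^3(Q_1)}\le Cr^{9/10}$ and $r|\MM|\le Cr\le CU(r)$. Testing with the square of a cut-off and using the first inequality in \eqref{korn}, we find
\begin{equation}\label{cacc2}
\|\vv\|_{10/3,1/2}+\|\nabla\vv\|_{2,1/2}\le CU(r).
\end{equation}

Take $r=r_k$, where $k$ is not exceptional in Lemma \ref{l:scales}. Equation \eqref{v} has the form required in Lemma \ref{l:lin}, with $a=a_k$ (in the rescaled time) and
\[
\FF=(\mu(\te)-a_k)\DD\vv-r\,\uu\otimes\uu-r\lambda\MM .
\]
By H\"older's inequality, \eqref{cacc2} and \eqref{morrey},
\[
\|\FF\|_{3/2,1/2}\le C\beta U(r)+Cr^{4/5}\le C(\beta+r^{1/2})U(r).
\]
Consequently, when $\beta+r_k^{1/2}$ is small,
\[
U(r_{k+1})\le C\big(\rho^{1/4}+\rho^{-3}(\beta+r_k^{1/2})^{1/11}\big)U(r_k),
\]
with $C$ independent of $\rho$ and $\beta$. Choose first $\rho$ and then $\beta$ small. Then $U(r_{k+1})\le\rho^{1/5}U(r_k)$ for all but a bounded number of $k$. For the remaining $k$ we use the trivial bound $U(r_{k+1})\le C_\rho U(r_k)$. It follows that $U(r)\le Cr^{1/5}$. Thus $\uu$ is locally H\"older continuous. By \eqref{cacc2} and $|g|\le C(1+|\nabla\uu|^2)$, we also have
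\begin{equation}\label{gm}
\int_{Q_r}|g|\le Cr^{3+2/5}.
\end{equation}

\subsection{The temperature}

As $\uu$ is locally bounded, we may mollify \eqref{mom}, multiply by the mollified velocity and pass to the limit. This gives equality in \eqref{lei}. By \eqref{tot},
\[
\mathcal L\te=g\quad\text{in }\mathcal D'(\mathcal V),\qquad \mathcal L:=\partial_t+\uu\cdot\nabla-\Div(\Ab\nabla\,\cdot\,).
\]
The De Giorgi--Nash--Moser theory does not apply directly, because $\nabla\te$ is not yet known to be square integrable. We therefore approximate $\te$.

Let $H_n(\te)=\int_0^\te\chi(s/n)\,ds$. By \eqref{ren}, $\mathcal LH_n(\te)=H_n'(\te)g+\nu_n$ with a non-negative measure $\nu_n$. As $n\to\infty$, the functions $H_n(\te)$, $\nabla H_n(\te)$ and $H'_n(\te)g$ converge in $L^1_\loc$ to $\te$, $\nabla\te$ and $g$. Hence $\nu_n\to0$ in $\mathcal D'$. Since $\nu_n\ge0$, its mass on each compact set tends to zero. Now mollify $H_n(\te)$. Because $\nabla H_n(\te)\in L^2_\loc$, the commutators of the mollifier with $\Ab\nabla$ and with $\uu\cdot\nabla$, applied to $H_n(\te)$, tend to zero in $L^2_\loc$. A diagonal choice gives smooth functions $\te^j$ and $g^j,F^j\in L^2_\loc$ such that
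\[
\mathcal L\te^j=g^j+\Div F^j,\qquad \te^j\to\te,\ \ g^j\to g\ \text{ in }L^1_\loc,\qquad F^j\to0\ \text{ in }L^2_\loc .
\]

Let $w^j$ be the energy solution of $\mathcal Lw^j=g^j+\Div F^j$ in $Q_r$ that vanishes on the parabolic boundary. Use the $L^1$ contraction property for the part due to $g^j$ (recall that $\Div\uu=0$), and the energy estimate for the part due to $F^j$. By \eqref{gm},
\[
\limsup_{j\to\infty}\|w^j\|_{1,r}\le cr^{-3}\int_{Q_r}|g|\le Cr^{2/5}.
\]
The difference $y=\te^j-w^j$ is an energy solution of $\mathcal Ly=0$, an equation with bounded measurable coefficients. Local boundedness and the H\"older estimate for such solutions \cite{LSU,Lie} give $\alpha>0$ such that
\[
\osc_{Q_{\rho r}}y\le C\rho^\alpha\|y-(\te)_r\|_{1,r}\qquad(\rho\le1/2).
\]
Letting $j\to\infty$, we obtain \eqref{camp} for $f=\te$, with $q=1$, $\alpha_1=\alpha$ and $\alpha_2=2/5$. Hence $\te$ is locally H\"older continuous. Since $\nabla G\in L^2_\loc$, also $\nabla\te\in L^2_\loc$.

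\subsection{The gradients}

Let $\alpha>0$ be a common H\"older exponent of $\uu,\te,\nabla\dd$. In $Q_r(z)$ write the momentum equation as $\partial_t\uu-\mu(\te(z))\Delta\uu+\nabla p=\Div\FF$. After subtracting a constant from $\FF$, we have $\|\FF\|_{2,r}\le Cr^\alpha(1+\|\nabla\uu\|_{2,r})$. Set
\[
X(r)=\|\nabla\uu-(\nabla\uu)_r\|_{2,r}+\inf_\ell\|p-\ell\|_{3/2,r},
\]
where $\ell$ ranges over functions affine in $x$ with time-dependent coefficients.

Split $(\uu,p)$ as in Lemma \ref{l:lin}. The first part now obeys $\|\nabla\vv_1\|_{2,r}+\|\pi_1\|_{2,r}\le c\|\FF\|_{2,r}$. For the second part, $\nabla\vv_2$ minus any constant solves the heat equation with source $-\nabla^2\pi_2$. This source is controlled by the distance of the harmonic function $\pi_2$ from the functions $\ell$. The argument of that lemma therefore gives
\[
X(\rho r)\le c\rho^{2/3}X(r)+C_\rho r^\alpha\big(1+\|\nabla\uu\|_{2,r}\big).
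\]
Fix $\rho$ with $c\rho^{2/3}\le1/2$, and let $r_k=\rho^kR$. Summing over $k$ and using $|(\nabla\uu)_{r_{k+1}}-(\nabla\uu)_{r_k}|\le C_\rho X(r_k)$, we get
\[
\max_{k\le n}\|\nabla\uu\|_{2,r_k}\le C(R)+CR^\alpha\max_{k\le n}\|\nabla\uu\|_{2,r_k},
\]
where the last constant $C$ does not depend on $R$. For small $R$ these norms are thus bounded. Then $X(r)\le Cr^{\alpha'}$ for some $\alpha'>0$, and $\nabla\uu$ is locally H\"older continuous.

Now $g$ and $\Ab$ are locally H\"older continuous. The interior Schauder estimates \cite{Lie} for $\mathcal L\te=g$ and for \eqref{dir} give the same property for $\nabla\te$ and $\nabla^2\dd$. Proposition \ref{p:cont} is proved.

\section{The singular set}\label{s:sing}

Propositions \ref{p:morrey} and \ref{p:cont} show that, under the hypothesis of Theorem \ref{t:crit}(a), all points of $Q_{r/2}(z)$ are regular. The strict inequality $E(z,r)<\eps_0$ persists when the vertex is moved slightly forward in time, so $z$ is regular too. This proves (a).

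For (b) and (c), fix $z$ and introduce the scale-invariant quantities
\begin{gather*}
K(r)=\esssup_{t}\frac1r\int_{B_r}|\uu|^2,\qquad V(r)=\frac1{r^2}\int_{Q_r}|\uu|^3,\qquad \widetilde V(r)=\frac1{r^2}\int_{Q_r}|\uu-[\uu]_r|^3,\\
P(r)=\frac1{r^2}\int_{Q_r}|p-[p]_r|^{3/2},\qquad \delta(r)=\frac1r\int_{Q_r}\big(|\nabla\uu|^2+|\nabla\dd|^4\big),
\end{gather*}
where the supremum is over the time interval of $Q_r$. Note that $E\le c(V^{1/3}+\delta^{1/4}+P^{2/3})$ and $r^{-1}\int_{Q_r}|\Sv-\lambda\MM|^2\le c\delta$. When no radius is shown, it is $r$.

The Sobolev--Poincar\'e inequality gives, for $\rho\le1$,
\begin{equation}\label{c1}
\widetilde V\le c\min\{V,\,K^{3/4}\delta^{3/4}\},\qquad V(\rho r)\le c\rho^3K^{3/2}+c\rho^{-2}\widetilde V .
\end{equation}
In $B_r$ we have $\Delta p=\Div\Div\big(\Sv-\lambda\MM-(\uu-[\uu]_r)\otimes(\uu-[\uu]_r)\big)$. Splitting $p$ into a singular integral and a harmonic function, we get
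\begin{equation}\label{c2}
P(\rho r)\le c\rho P+c\rho^{-2}\big(\widetilde V+\delta^{3/4}\big).
\end{equation}

\subsection{The gradient criterion}

Test \eqref{lei} with a cut-off for $Q_{r/2}$ in $Q_r$, subtracting $[p]_r$ from $p$ and $[|\uu|^2]_r$ from $|\uu|^2$ in the flux. Since $\||\uu|^2-[|\uu|^2]_r\|_{L^{3/2}(B_r)}\le c\int_{B_r}|\uu||\nabla\uu|$, we obtain
\[
K(r/2)\le c\Big(V^{2/3}+V^{1/3}\big(K^{1/2}\delta^{1/2}+P^{2/3}+\delta^{1/2}\big)+\delta\Big)\le c\big(V^{2/3}+P^{4/3}+(1+K)\delta\big).
\]
Apply this at radius $\rho r$ and insert \eqref{c1} and \eqref{c2}. For $Z=K+P^{4/3}$ the result is
\[
Z(\rho r/2)\le c\big(\rho^{4/3}+\rho^{-3}\delta(r)\big)Z(r)+c\rho^{-5}\delta(r).
\]
Fix $\rho$ with $c\rho^{4/3}\le1/4$. If $\eps_1$ is small and $\delta(r)<\eps_1$ for all small $r$, iteration gives $\liminf_{r\to0}Z(r)\le c\eps_1$. By \eqref{c1}, after decreasing $\eps_1$ we have $E(z,r)<\eps_0$ for some arbitrarily small $r$. This proves (b).

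\subsection{The velocity criterion}

Suppose that $\uu\in L^5$ near $z$. Let $\varphi$ be smooth, equal to $1$ near $z$, and supported in a neighborhood $\mathcal V$ of $z$ on which the $L^5$ norm of $\uu$ is small. Let $\mathcal K=\nabla(\partial_t-\Delta)^{-1}$. By the parabolic Hardy--Littlewood--Sobolev inequality, $\mathcal K$ maps $L^{20/9}$ to $L^4$ and $L^{5/2}$ to $L^5$. The function $w=\nabla(\varphi\dd)\in L^4$ satisfies
\[
w=\mathcal K\big(f-\mathbf 1_{\mathcal V}\,\uu\cdot w\big),\qquad f=(D_t\varphi-\Delta\varphi)\dd-2\nabla\varphi\cdot\nabla\dd-\varphi\,\partial W(\dd),
\]
where $f\in L^4$ has compact support. The map $w\mapsto\mathcal K(\mathbf 1_{\mathcal V}\uu\cdot w)$ is a contraction on both $L^4$ and $L^5$, so $w\in L^5$.

By H\"older's inequality, $V(r)$ and $r^{-1}\int_{Q_r}|\nabla\dd|^4$ tend to zero as $r\to0$. Then \eqref{lei} and \eqref{korn} give $\delta(r/2)\le o(1)(1+P(r)^{2/3})$. Inserting this in \eqref{c2} at radius $r/2$, we find
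\[
P(\rho r/2)\le c\rho P(r)+\rho^{-2}o(1)\big(1+P(r)^{1/2}\big).
\]
For a small fixed $\rho$, iteration shows that $P$ tends to zero along a sequence of radii. So does $E$, and (c) follows from (a).

\subsection{The covering argument}

By localization we may assume that $\dd$ is bounded and that $|\nabla\uu|^2+|\nabla\dd|^4$ is integrable in $\OO$. By (b), each $z\in\Sigma$ is the vertex of arbitrarily small cylinders with $\delta(r)\ge\eps_1/2$. Vitali's covering lemma for parabolic balls gives
\[
\mathcal P^1(\Sigma)\le\frac c{\eps_1}\int_{\mathcal V}\big(|\nabla\uu|^2+|\nabla\dd|^4\big)
\]
for every open $\mathcal V$ with $\Sigma\subset\mathcal V\subset\OO$. In particular $\Sigma$ is Lebesgue null. We may therefore choose $\mathcal V$ of arbitrarily small measure, and so $\mathcal P^1(\Sigma)=0$.

Near a regular point, \eqref{morrey} holds trivially, so Proposition \ref{p:cont} gives the other assertions. Theorem \ref{t:main} is proved.

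\section{Approximations}\label{s:approx}

We prove Theorem \ref{t:ex} by a variant of the two-level scheme of \cite[Section 5]{FRS}. The director is transported by the same velocity as the temperature, so that \eqref{diss} is exact. Only the convective term is modified: as in \cite{Wo}, we replace $\uu\otimes\uu$ by the bounded tensor $\chi(|\uu|^2/M)\,\uu\otimes\uu$. For solenoidal $\uu$,
\[
\uu\cdot\Div\big(\chi(|\uu|^2/M)\uu\otimes\uu\big)=\Div\big(b_M(|\uu|^2)\uu\big),\qquad
b_M(s)=\int_0^s\Big(\tfrac12\chi\big(\tfrac\sigma M\big)+\tfrac\sigma M\chi'\big(\tfrac\sigma M\big)\Big)d\sigma .
\]
Here $b_M(s)=s/2$ for $s\le M$, and $|b_M(s)|\le cs$.

We project the modified momentum equation onto the $N$-dimensional space of regular solenoidal tangential fields used in \cite{FRS}, and couple it with \eqref{heat}, \eqref{dir} and \eqref{bc}. The data are smooth approximations of $\dd_0$ and $\te_0$, converging in $W^{1,2}$ and $L^1$ and preserving the bounds on $\sup|\dd_0|$ and $\inf\te_0$. Schauder's theorem gives a regular solution with $\te>0$, exactly as in \cite[Section 5]{FRS}.

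This solution conserves the total energy and satisfies \eqref{diss}, the maximum principle for $|\dd|$, and \eqref{ren} with equality. These are the relations from which the estimates of \cite[Section 4]{FRS} are derived; the temperature estimates are of the type introduced in \cite{BG}. They give the following bounds on $(0,T)\times\Omega$, uniformly in $N$ and $M$:
\begin{equation}\label{bounds}
\begin{gathered}
\uu\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x,\qquad \dd\in L^\infty\cap L^\infty_tW^{1,2}_x\cap L^2_tW^{2,2}_x,\qquad\nabla\dd\in L^4,\\
\te,\log\te\in L^\infty_tL^1_x,\qquad\nabla G\in L^2,\qquad \te\in L^{q}\ \ (q<5/3),\qquad\nabla\te\in L^{q}\ \ (q<5/4).
\end{gathered}
\end{equation}
In each of the two limits below, the Aubin--Lions lemma provides a subsequence along which $\uu$, $\dd$, $\nabla\dd$ and $\te$ converge almost everywhere. In particular, $\uu$ and $\nabla\dd$ converge in $L^3$, and $\te$ in $L^{3/2}$. This is enough to pass to the limit in the momentum and director equations.

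Inequality \eqref{ren} needs more care. The term $\lambda\MM:\nabla\uu$ has no sign, and its two factors are merely bounded in $L^2$, so it could concentrate. The cut-off of Section \ref{ss:rules} settles this point.

\begin{lemma}\label{l:stab}
Let a sequence satisfying \eqref{dir} and \eqref{ren} obey \eqref{bounds} and converge as just described. Then its limit satisfies condition (iii) of Definition \ref{def}. If the sequence consists of the Galerkin solutions, the limit satisfies \eqref{ren} for all non-negative test functions in $C_c^\infty([0,T)\times\overline\Omega)$, with initial value $H(\te_0)$.
\end{lemma}

\begin{proof}
Assume first that $H'$ has compact support. Write \eqref{key}, with $r=1$ and $L\ge1$, for each member of the sequence, and test with a fixed $\varphi\ge0$. By \eqref{bounds}, $e$ is bounded in $L^1$, and $\nabla H(\te)$ and $H'(\te)\qq$ are bounded in $L^2$. By \eqref{Psi}, the terms containing $F$, $f$ or $\nabla\Psi$ therefore contribute at most $C/L$, uniformly along the sequence.

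For fixed $L$, the factor $\Psi H'(\te)\lambda(\te)\MM$ converges boundedly almost everywhere, so its product with $\nabla\uu$ passes to the limit. The terms $-\Psi H''\Ab\nabla\te\cdot\nabla\te$ and $\Psi H'\Sv:\nabla\uu$ are non-negative quadratic forms in $\nabla G$ and $\nabla\uu$. Their coefficients converge boundedly almost everywhere, so their integrals are lower semicontinuous. The terms $H\Psi$, $H\Psi\uu$ and $\Psi H'\qq$ converge weakly. Now let $L\to\infty$. Since $\Psi\to1$ boundedly, we obtain \eqref{ren} for the limit.

For general $H$, apply this to the function $H_n$ with $H_n(0)=H(0)$ and $H_n'(s)=H'(s)\chi(s/n)$. We have $-H_n''\ge-H''\chi(\cdot/n)$. Let $n\to\infty$, using monotone convergence in this term and dominated convergence in the others.

For the Galerkin solutions, $\uu\cdot\nn$, $\qq\cdot\nn$ and $F\cdot\nn$ vanish on $\partial\Omega$, the last because $F$ is a multiple of $(\nabla\dd)^t\tau$ and $\partial_\nn\dd=0$. So the same computation is valid up to the boundary and the initial time.
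\end{proof}

\subsection{Passage to the limit as $N\to\infty$}

For fixed $M$, the tensor $\FF_M=\Sv-\lambda\MM-\chi(|\uu|^2/M)\uu\otimes\uu$ of the limit belongs to $L^2$. As in \cite{FRS}, the slip condition allows us to define a pressure of zero mean by
\[
\int_\Omega p\,\Delta\phi=\int_\Omega\FF_M:\nabla^2\phi\qquad\text{whenever }\partial_\nn\phi=0 .
\]
By elliptic regularity, $p\in L^2$, and its norm in $L^{5/3}$ is bounded independently of $M$. The momentum equation then holds for all tangential test fields in $L^2_tW^{1,2}_x$. Testing it with $\varphi\uu$, we obtain
\begin{equation}\label{kinM}
\partial_t\tfrac12|\uu|^2+\Div\big(b_M(|\uu|^2)\uu-\TT\uu\big)+g=0
\end{equation}
for test functions $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$, with the initial value $\frac12|\uu_0|^2$.

By Lemma \ref{l:stab} with $H(\te)=\te$, the heat equation holds for the same test functions up to a non-negative measure on $[0,T)\times\overline\Omega$. The limit conserves $\int_\Omega(\frac12|\uu|^2+\te)$, because $\uu$ and $\te$ converge strongly. Comparing this with \eqref{kinM} for $\varphi=\varphi(t)$, we see that the measure vanishes. Hence \eqref{heat} holds with equality, and
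\begin{equation}\label{totM}
\partial_t\big(\tfrac12|\uu|^2+\te\big)+\Div\big((b_M(|\uu|^2)+\te)\uu+\qq-\TT\uu\big)=0
\end{equation}
up to the boundary and the initial time.

\subsection{Passage to the limit as $M\to\infty$}

The solutions just obtained satisfy \eqref{bounds} and \eqref{ren}. Along a subsequence, their pressures converge weakly in $L^{5/3}$. The strong convergence of $\uu$ and $\nabla\dd$ in $L^3$ and of $\te$ in $L^{3/2}$, together with the weak convergence of $p$, $\nabla\uu$ and $\nabla\te$, allows us to pass to the limit in every term of \eqref{totM}. This gives \eqref{tot}, including the boundary and initial conditions. Lemma \ref{l:stab} gives condition (iii) of Definition \ref{def}, which contains the heat inequality. The limit is therefore a weak solution of the initial-boundary value problem and is suitable in $(0,T)\times\Omega$. Theorem \ref{t:ex} is proved.

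\end{document}
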